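\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\eps}{\varepsilon}

\title{A Short Proof of the Attractor Theorem for a Non-Conservative Plate
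with Nonlinear Damping.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A hinged-free plate under a non-conservative wind force and a nonlinear,
possibly degenerate damping is studied. Lasiecka, Rodrigues and Roy obtained
a compact global attractor for this model, which is smooth and
finite-dimensional when the damping is non-degenerate. We reduce the proof to
two short multiplier computations. In the first, the usual multiplier $u$ is
replaced by a \emph{bounded} one. This gives an explicit Lyapunov function and
makes the barrier method unnecessary. The second is one estimate for the
difference of two solutions, from which compactness, quasi-stability, finite
dimension and regularity all follow. No growth restriction on the damping is
needed. One hypothesis of the original statement has to be corrected: the
lower bound on the source must be imposed on the source itself, as it is in
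the original proof. We show by a counterexample that the theorem is false if
only its primitive is bounded below.
\end{abstract}

\noindent{\bf Keywords:} global attractors, suspension bridges,
non-conservative forces, nonlocal damping, Lyapunov functions, quasi-stability.

\smallskip
\noindent{\bf 2010 MSC codes:} 35B41, 35B40, 37L30, 74H40, 74K20.

\section{Introduction.}

{\bf Physical Motivation:} The deck of a suspension bridge can be described as
a thin rectangular plate, hinged at its short edges and free along its long
ones \cite{FG}. A cross wind feeds energy into the deck and may cause flutter.
One would like to know whether friction still confines the motion to a bounded
regime, and whether that regime has finitely many degrees of freedom.

\medskip
\noindent{\bf PDE model:} On $\Omega=(0,\pi)\times(-l,l)$, with $\|\cdot\|_0$
the norm of $L^2(\Omega)$, consider
\begin{equation}\label{pde}
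\begin{cases}
u_{tt}+\Delta^2u+(\alpha-\delta\|u_x\|_0^2)u_{xx}+g(\|u_t\|_0)u_t+f(u)+\beta u_y=0
  &\text{in }\Omega,\\
u=u_{xx}=0&\text{for }x=0,\pi,\\
u_{yy}+\sigma u_{xx}=u_{yyy}+(2-\sigma)u_{xxy}=0&\text{for }y=\pm l,\\
u(0)=u_0,\quad u_t(0)=u_1.
\end{cases}
\end{equation}
Here $\sigma\in(0,1/2)$ is the Poisson ratio, $\alpha\in\R$ the prestress,
$\delta>0$ the stretching coefficient and $\beta\in\R$ the flow parameter. The
source is $f(s)=\kappa s^++f_0(s)$ with $\kappa\in\R$. None of the parameters
is assumed small.

\medskip
\noindent{\bf Comments about the model:}\\
1. When $\beta\neq0$ the energy need not decrease, and an absorbing set has to
be constructed directly. For constant $g$ and a fixed load in place of $f(u)$,
Bonheure, Gazzola, Lasiecka and Webster \cite{BGLW} did so by adding a
multiple of $\int_\Omega uu_t$ to the energy. See also \cite{HLW} for related
plate models.\\
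2. For superlinear damping the derivative of this cross term is no longer
controlled by the dissipation. Lasiecka, Rodrigues and Roy \cite{LRR} treated
$g(s)=b_0+b_qs^q$ by a barrier argument in the tradition of \cite{Har,CL}.
Their attractor theorem \cite[Theorem 3.2]{LRR} is the subject of this paper.

\section{Assumptions and Functional Settings.}

\subsection{Assumptions.}

\noindent{\bf Assumption (f):} $f_0\in C^1(\R)$ and
\begin{equation}\label{f}
\liminf_{|s|\to\infty}\frac{f_0(s)}{s}>-\infty .
\end{equation}
This implies that, for some $b,c>0$,
\begin{equation}\label{fprim}
\tilde f_0(s):=\int_0^sf_0(\tau)\,d\tau\ge-cs^2-b,\qquad s\in\R .
\end{equation}

\noindent{\bf Assumption (g):} $g:[0,\infty)\to[0,\infty)$ is locally Lipschitz
and non-decreasing, and $g(s)>0$ for $s>0$.

\begin{remark}
Assumption (g) is in force throughout. It includes the class of \cite{LRR},
namely $g(s)=b_0+b_qs^q$ with $q\ge1$, $b_0,b_q\ge0$ and $b_0+b_q>0$. The
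relation between \eqref{f}, \eqref{fprim} and the hypotheses of \cite{LRR} is
explained in Section \ref{sec:disc}.
\end{remark}

\subsection{Functional settings.}

We write $(\cdot,\cdot)$ for the scalar product of $L^2(\Omega)$ and
$\|\cdot\|_s$ for the norm of $H^s(\Omega)$. On
$H^2_*=\{u\in H^2(\Omega):u=0\text{ for }x=0,\pi\}$ put
\[
\|u\|_{2,*}^2=\int_\Omega\big[u_{xx}^2+u_{yy}^2+2\sigma u_{xx}u_{yy}
+2(1-\sigma)u_{xy}^2\big].
\]
Let $A$ be the self-adjoint operator in $L^2(\Omega)$ defined by this form. It
is $\Delta^2$ with the boundary conditions of \eqref{pde}. We use two facts of
the linear theory \cite{FG} (see also \cite[Section 2]{BGLW}): the norm
$\|\cdot\|_{2,*}$ is equivalent to $\|\cdot\|_2$, and
\begin{equation}\label{ell}
\cD(A)\subset H^4(\Omega),\qquad \|u\|_4\le C\|Au\|_0 .
\end{equation}
Recall also that $H^2_*$ embeds compactly in $H^1(\Omega)$ and in
$C(\overline\Omega)$, and that
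\begin{equation}\label{interp}
\|u\|_1^2\le C\|u\|_0\|u\|_{2,*},\qquad \|u\|_0\le\|u_x\|_0,\qquad u\in H^2_* .
\end{equation}
The last inequality is the Poincar\'e inequality on $(0,\pi)$.

The phase space is $\cH=H^2_*\times L^2(\Omega)$, with
$\|\{u,v\}\|_\cH^2=\|u\|_{2,*}^2+\|v\|_0^2$. Problem \eqref{pde} reads
\begin{equation}\label{abs}
u_{tt}+Au+D(u_t)=F(u),\qquad \bu(0)=\bu_0=\{u_0,u_1\},
\end{equation}
where $\bu=\{u,u_t\}$ and
\[
D(v)=g(\|v\|_0)v,\qquad F(u)=m(u)u_{xx}-f(u)-\beta u_y,\qquad
m(u)=\delta\|u_x\|_0^2-\alpha .
\]
The energy is $\cE(\bu)=\frac12\|u_t\|_0^2+J(u)$, with potential part
\[
J(u)=\frac12\|u\|_{2,*}^2+\frac\delta4\|u_x\|_0^4-\frac\alpha2\|u_x\|_0^2
+\frac\kappa2\|u^+\|_0^2+\int_\Omega\tilde f_0(u).
\]

\section{Main Results.}

\subsection{Formulation of the results.}

A \emph{strong solution} satisfies \eqref{abs} in $L^2(\Omega)$ for a.e.\ $t$,
with $\bu$ absolutely continuous in $\cH$. A \emph{generalized solution} is a
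limit of strong solutions in $C([0,T];\cH)$ for every $T>0$.

\begin{theorem}[Wellposedness]\label{thm:wp}
Let $f_0\in C^1(\R)$ satisfy \eqref{fprim}. For every $\bu_0\in\cH$, problem
\eqref{abs} has a unique generalized solution $\bu(t)=S_t\bu_0$, $t\ge0$, and
\begin{equation}\label{energy}
\frac{d}{dt}\cE(\bu)=-g(\|u_t\|_0)\|u_t\|_0^2-\beta(u_y,u_t).
\end{equation}
The maps $S_t$ are Lipschitz on bounded sets, uniformly for $t$ in bounded
intervals.
\end{theorem}

\begin{definition}
A set $\cB$ is \emph{absorbing} if, for every bounded $B\subset\cH$, one has
$S_tB\subset\cB$ for all large $t$. A \emph{compact global attractor} is a
compact set $\fA$ such that $S_t\fA=\fA$ for $t\ge0$ and
$\sup_{\bu_0\in B}\operatorname{dist}(S_t\bu_0,\fA)\to0$ as $t\to\infty$ for
every bounded $B$.
\end{definition}

\begin{definition}
The system is \emph{quasi-stable} on $B\subset\cH$ if there are $T>0$,
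$\theta\in[0,1)$, a Banach space $Z$ with a compact seminorm $n_Z$, and a
Lipschitz map $K:B\to Z$ such that
\[
\|S_T\bu_0-S_T\bv_0\|_\cH\le\theta\|\bu_0-\bv_0\|_\cH+n_Z(K\bu_0-K\bv_0),
\qquad \bu_0,\bv_0\in B .
\]
\end{definition}

We denote by $\cN$ the set of stationary points. Its unstable manifold
$\cM^u(\cN)$ consists of the points on full trajectories $\bu:\R\to\cH$ with
$\operatorname{dist}(\bu(t),\cN)\to0$ as $t\to-\infty$.

\begin{theorem}[Global Attractors]\label{thm:main}
Let Assumptions (f) and (g) hold.

\noindent{\bf Part I.} The system $(\cH,S_t)$ has a compact global attractor
$\fA$.

\noindent{\bf Part II.} If $g(0)>0$, the system is quasi-stable on every
bounded set, $\fA$ has finite fractal dimension in $\cH$, and $\fA$ is a
bounded subset of $(H^4(\Omega)\cap H^2_*)\times H^2_*$.

\noindent{\bf Part III.} If $\beta=0$, then $\fA=\cM^u(\cN)$.
\end{theorem}

\begin{theorem}[A bound on the primitive is not enough]\label{thm:cex}
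Let $\beta=0$, and let $g$ and the other parameters be arbitrary as above.
There is $f_0\in C^\infty(\R)$ with $\tilde f_0\ge0$ for which $\cN$ is
unbounded. For this source there is no bounded absorbing set and no compact
global attractor.
\end{theorem}

\subsection{Discussion.}\label{sec:disc}

\noindent{\bf About the hypotheses.} Theorem 3.2 of \cite{LRR} is printed under
\eqref{fprim}, and \eqref{f} is offered there as a sufficient condition.
However, the proof of \cite[Lemma 5.3]{LRR} bounds $-(f_0(u),u)$ by a multiple
of $\|u\|_0^2$, which does not follow from \eqref{fprim}. By Theorem
\ref{thm:cex}, the statement under \eqref{fprim} alone is false, so some
correction is unavoidable. Our proof applies to every source that meets the
abstract hypotheses on which the argument of \cite{LRR} rests; see Remark
\ref{rem:scope}.

The condition $\delta>0$ is used in \cite{LRR} as well, and it cannot be
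dropped. If $\delta=\alpha=\beta=\kappa=0$ and $f_0(s)=-\lambda s$ with
$\lambda$ an eigenvalue of $A$, then $\cN$ contains a line.

\medskip
\noindent{\bf What makes the proof short?}\\
{\bf 1.} In \cite{LRR} the coefficient of the cross term $(u,u_t)$ depends on
the initial energy through an implicit equation. A continuity argument, a
balancing condition between exponents and a limiting argument then lead to a
bound independent of the data. We use instead the single functional
\[
V=\cE+\frac{(u,u_t)}{\sqrt{\eps^{-2}+\Lambda^{-2}\|u\|_0^2}} .
\]
The corresponding multiplier has $L^2$ norm at most $\Lambda$, so damping of
any growth is harmless. If $\rho^4$ is the size of the elastic energy, the
restoring force contributes at least a multiple of $\Lambda\rho^3$ to $-V'$
for large $\rho$. The wind costs at most $C_0\rho^3$, with $C_0$ independent
of $\Lambda$. It suffices to take $\Lambda$ large.\\
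{\bf 2.} Compactness is obtained in \cite{LRR} from a concave function
associated with the damping and from iterated weak limits. Quasi-stability is
proved by a separate argument. Here both come from Proposition
\ref{prop:diff}, in which degenerate damping costs only an arbitrarily small
additive constant.\\
{\bf 3.} Besides the linear facts above, the proof of Theorem \ref{thm:main}
quotes two textbook results: local solvability of semilinear equations, and
the existence of attractors for dissipative, asymptotically compact
semigroups. No result of \cite{LRR} is used. We do not reprove the abstract
dissipativity theorem \cite[Theorem 5.1]{LRR}, which concerns more general
damping operators.

\medskip
\noindent{\bf Earlier ideas used.} The use of the stretching energy to dominate
lower order terms comes from \cite{BGLW}. Cross terms with state-dependent
weights are known: Haraux and Zuazua \cite{HZ} use a power of the energy, and
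Lu and Mattingly \cite{LM} use the normalized term $p\cdot q/|q|$ near the
singularity of a Langevin system. What we add is the saturation of the
multiplier at a large level $\Lambda$ as a remedy for overdamping.

Quasi-stability is due to Chueshov and Lasiecka \cite{CL,Chu}. The covering
and time-shift arguments in Section \ref{sec:att} are the standard ones of
that theory, written out for completeness. The Berger term is treated as a
time derivative up to lower order terms, as in \cite{BGLW,LRR}. Difference
estimates with a small additive constant appear in \cite{Kh,CL}, and the
monotonicity of nonlocal damping is exploited in \cite{ZZZ}. The
counterexample is modelled on the construction of local minimizers in phase
transition problems \cite{KS}.

\medskip
\noindent{\bf Organization of the paper.} Section \ref{sec:pre} contains the
bounds on the potential energy and the proof of Theorem \ref{thm:wp}. Theorem
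\ref{thm:main} is proved in Section \ref{sec:att}. Section \ref{sec:cex}
contains the counterexample and is not needed for that proof.

\section{Preliminaries.}\label{sec:pre}

\subsection{Bounds on the potential energy.}

For $u\in H^2_*$ put
$\rho=\rho(u)=\big(\|u\|_{2,*}^2+\delta\|u_x\|_0^4\big)^{1/4}$. By
\eqref{interp},
\begin{equation}\label{rho}
\|u\|_0\le\delta^{-1/4}\rho,\qquad \|u\|_1^2\le C\rho^3 .
\end{equation}

\begin{lemma}\label{lem:pot}
For all $u\in H^2_*$,
\begin{align}
J(u)&\ge\tfrac18\rho^4-C&&\text{if \eqref{fprim} holds},\label{coer}\\
\|u\|_{2,*}^2-(F(u),u)&\ge\tfrac12\rho^4-C&&\text{if \eqref{f} holds}.\label{vir}
\end{align}
\end{lemma}

\begin{proof}
Under \eqref{fprim}, $J(u)\ge\frac14\rho^4-C(1+\|u\|_1^2)$. Under \eqref{f} we
have $sf(s)\ge-C(1+s^2)$, so
\[
\|u\|_{2,*}^2-(F(u),u)=\rho^4-\alpha\|u_x\|_0^2+(f(u),u)+\beta(u_y,u)
\ge\rho^4-C(1+\|u\|_1^2).
\]
In both cases \eqref{rho} and Young's inequality finish the proof.
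\end{proof}

\subsection{Wellposedness -- Proof of Theorem \ref{thm:wp}.}

The operator $\{u,v\}\mapsto\{v,-Au\}$ generates a unitary group on $\cH$. The
map $\{u,v\}\mapsto\{0,F(u)-D(v)\}$ is Lipschitz on bounded subsets of $\cH$,
because $f$ and $g$ are locally Lipschitz and
$H^2_*\subset C(\overline\Omega)$. By \cite[Chapter 6, Theorems 1.4 and
1.6]{Pazy}, there is a unique mild solution, which continues as long as it
stays bounded and is strong for data in $\cD(A)\times H^2_*$.

Any mild solution $\bw=\{w,w_t\}$ of $w_{tt}+Aw=h$, with $h$ continuous in
$L^2(\Omega)$, satisfies
\begin{equation}\label{ids}
\begin{gathered}
\frac{d}{dt}\frac12\|\bw\|_\cH^2=(h,w_t),\qquad
\frac{d}{dt}(w,w_t)=\|w_t\|_0^2-\|w\|_{2,*}^2+(h,w),\\
\frac{d}{dt}\frac12\|w_x\|_0^2=-(w_{xx},w_t).
\end{gathered}
\end{equation}
For the first two identities, project onto finitely many eigenfunctions of
$A$, integrate in time and pass to the limit. The third follows from
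\[
\|w_x(t)\|_0^2-\|w_x(s)\|_0^2=-\big(w_{xx}(t)+w_{xx}(s),\,w(t)-w(s)\big).
\]
All the computations below are therefore valid for mild solutions.

The first and third identities give \eqref{energy}. By \eqref{coer},
$\cE'\le C\|\bu\|_\cH^2\le C(\cE+C)$. Hence solutions are global, and orbits
of bounded sets are bounded on bounded time intervals. Lipschitz dependence on
the data follows from Gronwall's inequality. Since $\cD(A)\times H^2_*$ is
dense in $\cH$, mild and generalized solutions coincide. \qed

\section{Attractor -- Proof of Theorem \ref{thm:main}.}\label{sec:att}

\subsection{Proof of Part I.}

\subsubsection{Ultimate dissipativity.}

\begin{proposition}\label{prop:ball}
There is a closed, bounded, forward invariant absorbing set $\cB$. Moreover,
every bounded set is contained in a bounded forward invariant set.
\end{proposition}

\begin{proof}
Write $p=\|u_t\|_0$ and $\eps=g(1)/6$. For $\Lambda>0$ to be chosen, let
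\[
V(\bu)=\cE(\bu)+\mu\,(u,u_t),\qquad
\mu=\big(\eps^{-2}+\Lambda^{-2}\|u\|_0^2\big)^{-1/2}.
\]
Then
\[
\mu\le\eps,\qquad \mu\|u\|_0\le\Lambda,\qquad
\mu'\,(u,u_t)=-\Lambda^{-2}\mu^3(u,u_t)^2\le0 .
\]
Using \eqref{energy} and \eqref{ids}, and then \eqref{vir}, we get
\begin{align*}
V'&\le-g(p)p^2-\beta(u_y,u_t)
 +\mu\big[p^2-g(p)(u_t,u)-\|u\|_{2,*}^2+(F(u),u)\big]\\
&\le-g(p)p^2+|\beta|\,\|u\|_1\,p+\eps p^2+\Lambda g(p)p-\tfrac12\mu\rho^4+C .
\end{align*}
By \eqref{rho}, $|\beta|\,\|u\|_1\,p\le\eps p^2+C_0\rho^3$, with $C_0$
independent of $\Lambda$. Since $g$ is non-decreasing,
\[
\Lambda g(p)p\le\tfrac12g(p)p^2+2\Lambda^2g(2\Lambda),\qquad
\tfrac12g(p)p^2\ge3\eps(p^2-1),
\]
as one sees by comparing $p$ with $2\Lambda$ and with $1$, respectively.
Therefore
\begin{equation}\label{lyap}
V'\le-\eps p^2-\big(\tfrac12\mu\rho-C_0\big)\rho^3+C_\Lambda .
\end{equation}
By \eqref{rho} again,
\[
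\mu\rho\ge\frac{\rho}{\eps^{-1}+\Lambda^{-1}\delta^{-1/4}\rho}
\longrightarrow\Lambda\delta^{1/4}\qquad\text{as }\rho\to\infty .
\]
Fix $\Lambda>2C_0\delta^{-1/4}$. The right side of \eqref{lyap} then tends to
$-\infty$ as $p+\rho\to\infty$, so $V'\le-1$ outside a ball of $\cH$.

The functional $V$ is continuous and bounded on bounded sets. Hence there is
$M$ such that $V'\le-1$ whenever $V\ge M$, and so
\[
V(S_t\bu_0)\le\max\{M,\;V(\bu_0)-t\},\qquad t\ge0 .
\]
The sublevel sets of $V$ are bounded, because
$V\ge\frac12p^2-\Lambda p+\frac18\rho^4-C$ by \eqref{coer}. Take
$\cB=\{V\le M\}$. The sets $\{V\le M'\}$ with $M'\ge M$ give the last claim.
\end{proof}

\begin{remark}\label{rem:scope}
This is the only step that needs more than \eqref{fprim}. It uses \eqref{f}
only through \eqref{vir}, and any positive constant in place of $\frac12$ in
\eqref{vir} would do. That weaker inequality is what
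\cite[Assumption 2(ii)]{LRR} gives for $u_t=0$. So Theorem \ref{thm:main}
holds for every $f_0\in C^1(\R)$ that satisfies \eqref{fprim} and that
assumption.
\end{remark}

\subsubsection{Asymptotic smoothness.}

In the next statement $r>0$ is always allowed, and $r=0$ is allowed when
$g(0)>0$.

\begin{proposition}\label{prop:diff}
Let $B\subset\cH$ be bounded and forward invariant, and let $r\ge0$ satisfy
$g(r)>0$. There are $T,L>0$ such that any two solutions $u,v$ with data
$\bu_0,\bv_0\in B$ satisfy
\begin{equation}\label{key}
\|S_T\bu_0-S_T\bv_0\|_\cH\le\tfrac14\|\bu_0-\bv_0\|_\cH+6r
+L\max_{0\le t\le T}\|u(t)-v(t)\|_0 .
\end{equation}
\end{proposition}

\begin{proof}
Constants may depend on $B$ and $r$, but not on time. Put $z=u-v$,
$\bz=\{z,z_t\}$, $m=m(u(t))$ and $\eta=g(r)/4$. Then
\[
z_{tt}+Az+\xi=mz_{xx}+h,
\]
where
\[
\xi=D(u_t)-D(v_t),\qquad h=(m(u)-m(v))v_{xx}-f(u)+f(v)-\beta z_y .
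\]
Both solutions stay in $B$, and $m'=-2\delta(u_{xx},u_t)$. Hence
\begin{equation}\label{bounds}
|m|+|m'|\le C,\qquad \|h\|_0\le C\|z\|_1,\qquad \|\xi\|_0\le C\|z_t\|_0 .
\end{equation}
With $p_1=\|u_t\|_0$ and $p_2=\|v_t\|_0$ we have the identity
\[
(\xi,z_t)=\tfrac12\big(g(p_1)+g(p_2)\big)\|z_t\|_0^2
+\tfrac12\big(g(p_1)-g(p_2)\big)(p_1^2-p_2^2).
\]
Both terms are non-negative. If $\max\{p_1,p_2\}\ge r$, the first is at least
$2\eta\|z_t\|_0^2$. Otherwise $\|z_t\|_0\le2r$. In either case
\begin{equation}\label{mono}
(\xi,z_t)\ge2\eta\big(\|z_t\|_0^2-4r^2\big).
\end{equation}

Now let $\Phi=\frac12\|\bz\|_\cH^2+\frac m2\|z_x\|_0^2+\eta(z,z_t)$. When we
differentiate by \eqref{ids}, the two terms $\pm m(z_{xx},z_t)$ cancel:
\[
\Phi'=-(\xi,z_t)+\eta\|z_t\|_0^2-\eta\|z\|_{2,*}^2+R,\qquad
R=(h,z_t)+\tfrac12m'\|z_x\|_0^2+\eta(mz_{xx}+h-\xi,z).
\]
By \eqref{bounds} and \eqref{interp}, both $|R|$ and
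$\big|\Phi-\frac12\|\bz\|_\cH^2\big|$ are at most
\[
C\|z\|_1\|\bz\|_\cH\le C\|z\|_0^{1/2}\|\bz\|_\cH^{3/2}.
\]
So \eqref{mono} and Young's inequality give
\[
\Phi'+\eta\Phi\le-\tfrac\eta2\|\bz\|_\cH^2+8\eta r^2
+C\|z\|_0^{1/2}\|\bz\|_\cH^{3/2}\le8\eta r^2+C\|z\|_0^2,
\]
as well as $\frac14\|\bz\|_\cH^2-C\|z\|_0^2\le\Phi\le C\|\bz\|_\cH^2$.
Integrating, we obtain
\[
\|\bz(T)\|_\cH^2\le Ce^{-\eta T}\|\bz(0)\|_\cH^2+32r^2
+C\max_{0\le t\le T}\|z(t)\|_0^2 .
\]
Choose $T$ with $Ce^{-\eta T}\le1/16$ and take square roots.
\end{proof}

With $T$ and $L$ as in \eqref{key}, define
\begin{equation}\label{ZK}
Z=C([0,T];H^2_*)\cap C^1([0,T];L^2(\Omega)),\qquad K\bu_0=u|_{[0,T]},\qquad
n_Z(z)=L\max_{[0,T]}\|z\|_0 .
\end{equation}
By Theorem \ref{thm:wp}, $K:B\to Z$ is Lipschitz, say with constant $L_K$. By
the Arzel\`a--Ascoli theorem, $n_Z$ is a compact seminorm on $Z$.

\begin{corollary}\label{cor:cover}
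Let $B,r,T$ be as above and let $d>\operatorname{diam}B$. There is an integer
$n$ such that, for every $k\ge0$, the set $S_{kT}B$ is a union of at most
$n^k$ sets of diameter at most $2^{-k}d+12r$.
\end{corollary}

\begin{proof}
Cover the closed ball of radius $L_K$ in $Z$ by $n$ sets of $n_Z$-diameter at
most $1/4$. Let $X\subset B$ have diameter at most $d'$, where $d'>0$. Then
$KX$ lies in a closed ball of radius $L_Kd'$. Translating and scaling the
cover, we split $X$ into $n$ pieces whose images under $K$ have
$n_Z$-diameter at most $d'/4$. By \eqref{key}, $S_T$ maps each piece onto a
subset of $B$ of diameter at most $d'/2+6r$. The claim follows by induction on
$k$.
\end{proof}

\noindent{\bf Completion of Part I.} Let $\bu_j\in\cB$ and $t_j\to\infty$.
Given $r>0$, apply Corollary \ref{cor:cover} to $\cB$ and choose $k$ with
$2^{-k}d\le r$. All but finitely many of the points $S_{t_j}\bu_j$ lie in
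$S_{kT}\cB$, which is a finite union of sets of diameter at most $13r$. Since
$r$ is arbitrary, the sequence $S_{t_j}\bu_j$ is relatively compact. A
continuous semigroup that has a bounded absorbing set $\cB$ with this property
has a compact global attractor \cite[Theorem 2.3.5]{Chu}. It is the
$\omega$-limit set of $\cB$, so $\fA\subset\cB$. \qed

\subsection{Proof of Part II.}

Since $g(0)>0$, we may take $r=0$.

\subsubsection{Quasi-stability.}

With the choice \eqref{ZK}, inequality \eqref{key} for $r=0$ is the definition
of quasi-stability on $B$. By Proposition \ref{prop:ball}, every bounded set
lies in such a $B$.

\subsubsection{Fractal dimension and regularity of the attractor.}

Apply Corollary \ref{cor:cover} to $B=\fA$. For every $k$, the set
$\fA=S_{kT}\fA$ is covered by $n^k$ closed balls of radius $2^{-k}d$. Hence
$\dim_f\fA\le\log_2n$.

By invariance, each point of $\fA$ lies on a full trajectory $\bu:\R\to\fA$.
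For $\tau>0$ the number
$\omega(\tau)=\sup_{t\in\R}\|\bu(t+\tau)-\bu(t)\|_\cH$ is finite. Apply
\eqref{key} to the data $\bu(t-T+\tau)$ and $\bu(t-T)$, and take the supremum
over $t$:
\[
\omega(\tau)\le\tfrac14\omega(\tau)+L\tau\sup_{t\in\R}\|u_t(t)\|_0 .
\]
Thus $\omega(\tau)\le C\tau$, with $C$ depending only on $\fA$. At each $t$,
the difference quotients of $\bu$ are therefore bounded in $\cH$. They
converge to $\{u_t,u_{tt}\}$ in $L^2(\Omega)\times(H^2_*)'$, so
$\|u_t(t)\|_{2,*}+\|u_{tt}(t)\|_0\le C$. It follows that
$Au=F(u)-D(u_t)-u_{tt}$ is bounded in $L^2(\Omega)$, and \eqref{ell} gives
$\|u(t)\|_4\le C$. \qed

\subsection{Proof of Part III.}

Let $\beta=0$ and let $\bu$ be a full trajectory in $\fA$. By \eqref{energy},
$\cE(\bu(t))$ is monotone, so it has a finite limit $e$ as $t\to-\infty$. If
$t_j\to-\infty$ and $\bu(t_j)\to\bv_0$, then
$\cE(S_t\bv_0)=\lim_j\cE(\bu(t_j+t))=e$ for all $t\ge0$. By \eqref{energy} the
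velocity along $S_t\bv_0$ vanishes, that is, $\bv_0\in\cN$. Since $\fA$ is
compact, $\operatorname{dist}(\bu(t),\cN)\to0$ as $t\to-\infty$. Thus
$\fA\subset\cM^u(\cN)$.

Conversely, $\cN\subset\fA$ is bounded. If a full trajectory $\bu$ approaches
$\cN$ as $t\to-\infty$, the set $X=\{\bu(t):t\le0\}$ is bounded, and
$\bu(0)\in S_tX$ for every $t\ge0$. Since $\fA$ attracts $X$, we get
$\bu(0)\in\fA$. This completes the proof of Theorem \ref{thm:main}. \qed

\section{A Counterexample -- Proof of Theorem \ref{thm:cex}.}\label{sec:cex}

For a smooth $G\ge0$ with $G(0)=0$, let $J_G$ be the functional $J$ with
$\tilde f_0=G$. It is $C^1$ and weakly lower semicontinuous on $H^2_*$. By
\eqref{coer} for $f_0=0$,
\begin{equation}\label{JG}
J_G(u)\ge\tfrac18\|u\|_{2,*}^2+\int_\Omega G(u)-C,
\end{equation}
with $C$ independent of $G$. As $\beta=0$, each critical point $u$ of $J_G$
gives a stationary point $\{u,0\}$ for the source $f_0=G'$.

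We produce large local minimizers by inserting high walls into $G$. A function
can cross such a wall more cheaply at the hinged edges than in the interior of
$\Omega$.

\begin{lemma}\label{lem:wall}
Let $s\ge1$, and let $G_0\in C_c^\infty(\R)$ satisfy $G_0\ge0$ and $G_0(0)=0$.
There is a non-negative $G\in C_c^\infty(\R)$, equal to $G_0$ on $[-s,s]$,
such that $J_G$ has a local minimizer $u$ with $\max u>s$.
\end{lemma}

\begin{proof}
Fix $\chi\in C_c^\infty(0,3)$ with $0\le\chi\le1$ and $\chi=1$ on $[1,2]$. Put
\[
G(\tau)=G_0(\tau)+k^{11}\chi(\tau-s)+H\chi(-\tau-s),
\]
where $k$ is large and $H=H(k)>0$ is chosen below. The constants $C,C_1$ do
not depend on $k$ or $H$. Fix a disc $\Omega'$ with closure in $\Omega$, and
define
\[
w=(s+2-u)^+,\qquad \psi=\min\{w,1\},\qquad
P(u)=\frac1{|\Omega'|}\int_{\Omega'}\psi .
\]

{\bf Step 1.} [A test function.] Let $u_k=k(1-e^{-k^2\sin x})\in H^2_*$. It is
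non-negative, and
\[
|\partial_xu_k|\le k^3e^{-k^2\sin x},\qquad
|\partial_x^2u_k|\le2k^5e^{-k^2\sin x},\qquad
\int_0^\pi e^{-2k^2\sin x}\,dx\le Ck^{-2}.
\]
Hence $\rho(u_k)^4\le Ck^8$. For $k\ge2(s+3)$, the inequality $u_k\le s+3$
forces $\sin x\le2(s+3)k^{-3}$. So $\int_\Omega G(u_k)\le Ck^8$, and for large
$k$
\[
J_G(u_k)\le C_1k^8,\qquad P(u_k)=0 .
\]

{\bf Step 2.} [If $J_G(u)\le C_1k^8$, then $P(u)\ne\frac12$.] Let
$W=\{s+1<u<s+2\}$. By \eqref{JG},
\[
\|u\|_{2,*}\le Ck^4,\qquad \int_\Omega G(u)\le Ck^8,\qquad |W|\le Ck^{-3}.
\]
For fixed $k$, all such $u$ are bounded in $C^{0,1/2}(\overline\Omega)$. If
one of them takes the value $-s-\frac32$, then $G(u)\ge H$ on a set of measure
at least $c(k)>0$. We choose $H$ so large that this contradicts the bound on
$\int_\Omega G(u)$. Since $u$ is continuous and vanishes at $x=0$, it follows
that $u>-s-2$. Thus $0\le w\le2s+4$.

Take $\zeta\in C_c^\infty(\Omega)$ with $\zeta=1$ on $\Omega'$. Let $\partial$
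be $\partial_x$ or $\partial_y$, and put $I=\int_\Omega\zeta^4(\partial w)^4$.
We have $\partial w=-\partial u$ a.e.\ on $\{w>0\}$ and $\partial w=0$ a.e.\
elsewhere. Also $w\in W^{1,4}(\Omega)$ and
$(\partial u)^3\in W^{1,4/3}(\Omega)$, so we may integrate by parts:
\[
I=-\int_\Omega\zeta^4(\partial u)^3\partial w
=\int_\Omega w\big[4\zeta^3\partial\zeta\,(\partial u)^3
+3\zeta^4(\partial u)^2\partial^2u\big]
\le C\big(I^{3/4}+I^{1/2}\|u\|_{2,*}\big).
\]
Therefore $I\le Ck^8$, and $\|\nabla w\|_{L^4(\Omega')}\le Ck^2$. Since
$\nabla\psi=\mathbf 1_W\nabla w$ a.e., the Poincar\'e and H\"older
inequalities give
\[
\int_{\Omega'}|\psi-P(u)|\le C\int_{\Omega'\cap W}|\nabla w|
\le C|W|^{3/4}k^2\le Ck^{-1/4}.
\]
Outside $W$ the function $\psi$ takes only the values $0$ and $1$. If
$P(u)=\frac12$, the left side is at least $\frac12(|\Omega'|-|W|)$, which is
impossible for large $k$.

{\bf Step 3.} [Minimization.] The functional $P$ is weakly sequentially
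continuous on $H^2_*$. By \eqref{JG}, $J_G$ attains its minimum on
$\{P\le\frac12\}$ at some $u$. Step 1 gives $J_G(u)\le C_1k^8$, and Step 2
then gives $P(u)<\frac12$. Hence $u$ is a local minimizer in $H^2_*$. Finally,
$P(u)<1$ implies $\max u>s+1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cex}]
Start with $G_0=0$ and $s_1=1$. Given $G_{j-1}$ and $s_j$, Lemma
\ref{lem:wall} provides $G_j$, equal to $G_{j-1}$ on $[-s_j,s_j]$, and a
critical point $u^j$ of $J_{G_j}$ with $\max u^j>s_j$. Put
$s_{j+1}=1+\max|u^j|$, so that $s_j\to\infty$.

There is then a smooth $G\ge0$ with $G(0)=0$ that equals $G_j$ on
$[-s_{j+1},s_{j+1}]$ for every $j$. Each $u^j$ is a critical point of $J_G$.
For $f_0=G'$, the points $\{u^j,0\}$ are stationary, and they are unbounded in
$\cH$ because $H^2_*\subset C(\overline\Omega)$. An absorbing set or a global
attractor would have to contain all of them.
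\end{proof}

\begin{thebibliography}{99}

\bibitem{BGLW} D.~Bonheure, F.~Gazzola, I.~Lasiecka and J.~T.~Webster.
Long-time dynamics of a hinged-free plate driven by a non-conservative force.
\emph{Ann. Inst. H. Poincar\'e C Anal. Non Lin\'eaire} 39, 2022.
arXiv:2007.01801.

\bibitem{Chu} I.~Chueshov. \emph{Dynamics of Quasi-Stable Dissipative
Systems}. Springer, 2015.

\bibitem{CL} I.~Chueshov and I.~Lasiecka. Long-time behavior of second order
evolution equations with nonlinear damping. \emph{Mem. Amer. Math. Soc.}
195(912), 2008.

\bibitem{FG} A.~Ferrero and F.~Gazzola. A partially hinged rectangular plate as
a model for suspension bridges. \emph{Discrete Contin. Dyn. Syst.}
35:5879--5908, 2015.

\bibitem{Har} A.~Haraux. Two remarks on hyperbolic dissipative problems. In
\emph{Nonlinear Partial Differential Equations and Their Applications,
Coll\`ege de France Seminar, Vol.~VII}. Pitman, 1985.

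\bibitem{HZ} A.~Haraux and E.~Zuazua. Decay estimates for some semilinear
damped hyperbolic problems. \emph{Arch. Rational Mech. Anal.} 100:191--206,
1988.

\bibitem{HLW} J.~S.~Howell, I.~Lasiecka and J.~T.~Webster. Quasi-stability and
exponential attractors for a non-gradient system---applications to
piston-theoretic plates with internal damping. arXiv:1609.02211, 2016.

\bibitem{Kh} A.~Kh.~Khanmamedov. Global attractors for von Karman equations
with nonlinear interior dissipation. \emph{J. Math. Anal. Appl.} 318:92--101,
2006.

\bibitem{KS} R.~V.~Kohn and P.~Sternberg. Local minimisers and singular
perturbations. \emph{Proc. Roy. Soc. Edinburgh Sect. A} 111:69--84, 1989.

\bibitem{LRR} I.~Lasiecka, J.~H.~Rodrigues and M.~Roy. Attractors for second
order in time non-conservative dynamics with nonlinear damping.
arXiv:2507.04154, 2025.

\bibitem{LM} Y.~Lu and J.~C.~Mattingly. Geometric ergodicity of Langevin
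dynamics with Coulomb interactions. arXiv:1902.00602, 2019.

\bibitem{Pazy} A.~Pazy. \emph{Semigroups of Linear Operators and Applications
to Partial Differential Equations}. Springer, 1983.

\bibitem{ZZZ} C.~Zhao, C.~Zhao and C.~Zhong. The global attractor for a class
of extensible beams with nonlocal weak damping. \emph{Discrete Contin. Dyn.
Syst. Ser. B} 25, 2020.

\end{thebibliography}

\end{document}
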